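\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Cohomology of logarithmic differential operators]
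{Cohomology of logarithmic differential operators on a semistable model
of $\bbP^1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Patel, Schmidt and Strauch on the
cohomology of logarithmic arithmetic differential operators on a blow-up of
$\bbP^1_\Zp$. Removing one suitably chosen point splits the order filtration,
at all levels at once, and does not change $H^1$. The proof gives the
non-vanishing of $H^1$ of the sheaf $\sD^\dagger_\Q$ for every prime,
including $p=2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\bbX_1$ be the blow-up of $\bbP^1_\Zp$ at the $p+1$ rational points of its
special fiber, and let $\frX_1$ be its $p$-adic completion. For each level
$m \ge 0$ this semistable formal scheme carries a sheaf $\cD^{(m)}$ of
logarithmic differential operators of finite order, cf. \cite{Mon},
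\cite[sec. 5]{PSS2}; we recall it in \ref{coordinates}. Put
\[
\sD^{(m)} = \varprojlim_k \cD^{(m)}/p^k\cD^{(m)} \;, \qquad
\sD^{(m)}_\Q = \sD^{(m)} \otimes_\Z \Q \;, \qquad
\sD^\dagger_\Q = \varinjlim_m \sD^{(m)}_\Q \;.
\]
We write $\widehat{H}^i$ for the $p$-adic completion of a cohomology group
$H^i$, and $T_pM = \varprojlim_k M[p^k]$ for the Tate module of an abelian group
$M$. Our purpose is to give a short proof of the main theorem of Patel, Schmidt
and Strauch in \cite{PSS3}.

\begin{mainthm}
Let $p$ be any prime and let $m \ge 0$.

\smallskip
(i) One has $T_pH^1(\frX_1,\cD^{(m)}) = 0$, and the natural map
\[
\widehat{H}^0(\frX_1,\cD^{(m)}) \lra H^0(\frX_1,\sD^{(m)})
\]
is bijective.

\smallskip
(ii) There is a canonical surjection
\[
H^1(\frX_1,\sD^{(m)}) \lra \widehat{H}^1(\frX_1,\cD^{(m)}) \;,
\]
whose target is not a torsion group. Hence $H^1(\frX_1,\sD^{(m)}_\Q) \neq 0$.

\smallskip
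(iii) $H^1(\frX_1,\sD^\dagger_\Q) \neq 0$.
\end{mainthm}

By (iii), $\frX_1$ is not $\sD^\dagger_\Q$-affine. This contrasts with Huyghe's
theorem for the smooth model \cite{Huy}, and it is the reason why other sheaves
of operators are used in \cite{PSS4}. Part (iii) is stated without restriction
on $p$ in the introduction of \cite{PSS3}, and is proved for $p>2$ in
\cite[sec. 3.5]{PSS3}. The proof below includes $p=2$.

From \cite{PSS3} we take the overall plan: write $H^1(\frX_1,\cD^{(m)})$ as a
direct sum of finite groups of growing exponent, and sum a series in the
completion. There the decomposition is the difficult step. It is approached by
taking direct images on $\bbP^1$, lifting global symbols to global operators
through a long sequence of explicit corrections, and then applying a splitting
criterion for finite abelian groups.

Here these steps are replaced by one observation. It is classical that the order
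filtration splits on a curve whose coordinate changes are affine linear. The
complement of a single point of $\frX_1$ has such coordinates, and deleting that
point does not affect $H^1$. The resulting decomposition is compatible with
change of level by construction. The growth of the exponents is then read off
from the degrees of line bundles on one component of the special fiber. No
result of \cite{PSS3} is assumed. The appendix, which is not needed for the
theorem, determines the summands completely.

\section{The cohomology of $\cD^{(m)}$ on $\frX_1$}

We use three general facts. On a noetherian space of dimension one, $H^2$ of
every abelian sheaf vanishes, and cohomology commutes with filtered inductive
limits \cite[ch. III, 2.7, 2.9]{Ha}. On an affine open subset of $\frX_1$,
coherent sheaves have no higher cohomology (apply \cite[ch. 0, 13.3.1]{EGA} to
their reductions modulo $p^k$), and so neither do their filtered unions.
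Finally, a coherent sheaf on $\bbX_1$ and its completion on $\frX_1$ have the
same cohomology groups, which are finitely generated over $\Zp$
\cite[3.2.1, 5.1.2]{EGA}.

\subsection{Local coordinates}\label{coordinates}

Let $x$ be the standard coordinate on $\bbP^1$. Put $x_a = x-a$ for
$a = 0, \ldots, p-1$, and $x_\infty = 1/x$. With $z_a = p/x_a$ and
$t_a = x_a/p$, the formal scheme $\frX_1$ is covered by the charts
\[
U_a = \Spf\Big(\Zp\big\langle x_a,z_a,(x_a^{p-1}-1)^{-1}\big\rangle
\big/(x_az_a-p)\Big) \;, \qquad V_a = \Spf\big(\Zp\langle t_a\rangle\big) \;.
\]
The special fiber consists of a central component $C \simeq \bbP^1_\Fp$, given
by $z_a=0$ on $U_a$ and disjoint from the $V_a$, and of $p+1$ exceptional lines.
These meet $C$ in its rational points, which we call the nodes.

The logarithmic tangent sheaf $\cT$ is the line bundle generated by
$x_a\partial_{x_a} = -z_a\partial_{z_a}$ on $U_a$ and by $\partial_{t_a}$ on
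$V_a$. Put $q_d = q^{(m)}_d = \lfloor d/p^m \rfloor$. On each chart $\cD^{(m)}$
is a free left $\cO$-module, with basis
\[
\frac{q_d!}{d!}\,x_a^d\partial_{x_a}^d = q_d!\binom{x_a\partial_{x_a}}{d}
\ \text{ on } U_a \;, \qquad
\frac{q_d!}{d!}\,\partial_{t_a}^d \ \text{ on } V_a \qquad (d \ge 0) \;.
\]
On $U_a$ we may use $z_a$ in place of $x_a$. Indeed, for $d \ge 1$ Vandermonde's
identity gives
$\binom{-\theta}{d} = (-1)^d\sum_{k=1}^d \binom{d-1}{k-1}\binom{\theta}{k}$,
and $q_k!$ divides $q_d!$.

The operators of order $\le d$ form a coherent subsheaf $\cD^{(m)}_d$. The
principal symbol identifies $\cD^{(m)}_d/\cD^{(m)}_{d-1}$ with
$\frac{q_d!}{d!}\cT^{\otimes d} \simeq \cT^{\otimes d}$. We put
\[
M_d = H^1(\frX_1,\cT^{\otimes d}) \qquad (d \ge 0) \;.
\]

\subsection{$H^1(\frX_1,\cD^{(m)})$ is the direct sum of the $M_d$}

Let $W \subset \frX_1$ be the complement of the closed point $t_\infty = 0$ of
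$V_\infty$. It is the union of all the charts other than $V_\infty$.

\begin{lemma}\label{split}
The rule $f\partial_x^{\otimes d} \mapsto \frac{q_d!}{d!}f\partial_x^d$ defines
an isomorphism
\[
\bigoplus_{d \ge 0} \cT^{\otimes d}|_W \stackrel{\simeq}{\lra} \cD^{(m)}|_W
\]
which splits the order filtration.
\end{lemma}

\begin{proof}
On $U_a$ and $V_a$ ($a \ne \infty$) and on $U_\infty$ we use the coordinates
\[
x_a = x-a \;, \qquad t_a = (x-a)/p \;, \qquad z_\infty = px \;.
\]
All three are affine linear in $x$. Thus, with $g = x-a$, $g = p$ and $g = x$
respectively, $\cT$ has the generator $g\partial_x$, and $\cD^{(m)}$ has the
basis $\frac{q_d!}{d!}g^d\partial_x^d$, $d \ge 0$. The rule sends
$(g\partial_x)^{\otimes d}$ to the $d$-th basis element. On an overlap $g$
changes by a unit $u$, and both elements are multiplied on the left by $u^d$. So
the local isomorphisms glue.
\end{proof}

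\begin{lemma}\label{remove}
For $\cF = \cT^{\otimes d}$, $d \ge 0$, and for $\cF = \cD^{(m)}$, the
restriction map $H^1(\frX_1,\cF) \ra H^1(W,\cF)$ is bijective.
\end{lemma}

\begin{proof}
Write $V = V_\infty$ and $t = t_\infty$. Since $V$ and
$W \cap V = \Spf(\Zp\langle t,t^{-1}\rangle)$ are affine, the Mayer--Vietoris
sequence reads
\[
\cF(W) \oplus \cF(V) \lra \cF(W \cap V) \lra H^1(\frX_1,\cF)
\lra H^1(W,\cF) \lra 0 \;.
\]
We must show that the first map is surjective.

The function $t^{-1} = px$ is regular on $W$. The vector field
$\partial_t = -px^2\partial_x$ lies in $\cT(W)$, because on the three kinds of
charts above $px^2/g$ equals $x^2z_a$, $x^2$ and $z_\infty$, respectively. Now a
section of $\cT^{\otimes d}$ over $W \cap V$ can be written as
\[
f_1\,\partial_t^{\otimes d} + f_2\,\partial_t^{\otimes d} \;, \qquad
f_1 \in \Zp\langle t^{-1}\rangle \;, \quad f_2 \in \Zp\langle t\rangle \;.
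\]
The first term extends to $W$ and the second to $V$. This settles the case of
$\cT^{\otimes d}$.

Let $s \in \cD^{(m)}(W \cap V)$ have order $d$. By the previous case its symbol
is the sum of a symbol over $W$ and a symbol over $V$. The first lifts to
$\cD^{(m)}_d(W)$ by \ref{split}, and the second lifts to $\cD^{(m)}_d(V)$ by
means of the basis on $V$. Subtracting both lifts from $s$ lowers its order, and
we conclude by induction on $d$.
\end{proof}

\begin{thm}\label{sum}
For all $m \ge 0$ there are isomorphisms
\[
H^1(\frX_1,\cD^{(m)}) \simeq \bigoplus_{d \ge 0} M_d
\]
under which the transition map from level $m$ to level $m' \ge m$ is
multiplication by the integer $q^{(m)}_d!/q^{(m')}_d!$ on $M_d$.
\end{thm}

\begin{proof}
By \ref{remove}, \ref{split}, and \ref{remove} again,
\[
H^1(\frX_1,\cD^{(m)}) \simeq H^1(W,\cD^{(m)}) \simeq
\bigoplus_{d \ge 0} H^1(W,\cT^{\otimes d}) \simeq \bigoplus_{d \ge 0} M_d \;.
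\]
By the formula in \ref{split}, the inclusion
$\cD^{(m)}|_W \subset \cD^{(m')}|_W$ is multiplication by
$q^{(m)}_d!/q^{(m')}_d!$ on the summand $\cT^{\otimes d}|_W$.
\end{proof}

\begin{rem}
In \cite[sec. 2.3]{PSS3} a subgroup $H_1$ of a finite abelian $p$-group $H$ is
recognized as a direct summand by the condition $pH \cap H_1 = pH_1$. In general
this has to be checked for all powers of $p$, as the subgroup generated by
$(1,p)$ in $\Z/p \oplus \Z/p^3$ shows. Theorem \ref{sum} confirms the
decomposition stated there without using such a criterion.
\end{rem}

\subsection{The groups $M_d$ are finite of growing exponent}

\begin{prop}\label{exponent}
(a) $M_d$ is a finite $p$-group.

\smallskip
(b) If $e \ge 0$ and $d \ge 3e+2$, then $p^eM_d \neq 0$.
\end{prop}

\begin{proof}
(a) The sheaf $\cT$ is the completion of a line bundle on $\bbX_1$ whose generic
fiber is the tangent sheaf of $\bbP^1_\Qp$. Hence $M_d$ is finitely generated
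over $\Zp$, and $M_d \otimes \Q = H^1(\bbP^1_\Qp,\cO(2d)) = 0$.

\smallskip
(b) Let $\cJ$ be the invertible ideal sheaf of $C$. The section $p = x_az_a$ of
$\cJ/\cJ^2$ has a simple zero at each node and no other zeros, so $\cJ/\cJ^2$
has degree $p+1$ on $C$. The bundle $\cT|_C$ consists of the vector fields on
$C$ vanishing at the nodes, so it has degree $1-p$. Put
$\cL_j = \cJ^j\cT^{\otimes d}$. For $0 \le j \le e$ the line bundle
$\cL_j/\cL_{j+1}$ on $C$ has degree
\[
j(p+1)-d(p-1) \;\le\; (3e-d)(p-1) \;\le\; -2 \;.
\]
It therefore has $H^0 = 0$ and $H^1 \ne 0$.

Since $p^e\cL_0 \subset \cL_e$, multiplication by $p^e$ on $M_d$ factors as
\[
H^1(\frX_1,\cL_0) \stackrel{\alpha}{\lra} H^1(\frX_1,\cL_e)
\stackrel{\beta}{\lra} H^1(\frX_1,\cL_0) \;.
\]
The map $\beta$ is injective, because $H^0(\frX_1,\cL_0/\cL_e) = 0$. The map of
sheaves $p^e: \cL_0 \ra \cL_e/\cL_{e+1}$ is surjective away from the nodes. So
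$H^1$ of its cokernel vanishes, as does $H^2$ of its kernel, and it induces a
surjection onto $H^1(\frX_1,\cL_e/\cL_{e+1}) \neq 0$. This surjection factors
through $\alpha$. Hence $\alpha \ne 0$, and so $\beta\alpha \neq 0$.
\end{proof}

\section{Global sections and cohomology of the completed sheaves}

\subsection{Passing to the $p$-adic completion}

The following proposition contains part (i) of the theorem and the first
assertion of part (ii). The exact sequences in its proof are the usual ones, cf.
\cite[sec. 2.1]{PSS3}.

\begin{prop}\label{completion}
(a) $T_pH^1(\frX_1,\cD^{(m)}) = 0$, and
$\widehat{H}^0(\frX_1,\cD^{(m)}) \ra H^0(\frX_1,\sD^{(m)})$ is bijective.

\smallskip
(b) There are canonical surjections
$H^1(\frX_1,\sD^{(m)}) \ra \widehat{H}^1(\frX_1,\cD^{(m)})$, compatible with
change of level.
\end{prop}

\begin{proof}
We omit $\frX_1$ and $m$ from the notation. As $\cD$ has no $p$-torsion, there
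are exact sequences
\[
0 \lra H^i(\cD)/p^k \lra H^i(\cD/p^k) \lra H^{i+1}(\cD)[p^k] \lra 0 \;.
\]

(a) Take $i=0$. The terms on the left have surjective transition maps, so the
limit over $k$ is an exact sequence
\[
0 \lra \widehat{H}^0(\cD) \lra H^0(\sD) \lra T_pH^1(\cD) \lra 0 \;.
\]
By \ref{sum} the last group embeds into $\prod_d T_pM_d$, which is zero by
\ref{exponent} (a).

\smallskip
(b) Taking $i=1$ gives $H^1(\cD)/p^k = H^1(\cD/p^k)$. The projections
$\sD \ra \cD/p^k$ thus induce a map $H^1(\sD) \ra \widehat{H}^1(\cD)$, compatible
with change of level. The special fiber is a projective curve, so $\frX_1$ is
the union of two affine open subsets $A$ and $B$: take the complements of two
disjoint finite sets of smooth closed points, each of which meets every
component. The Mayer--Vietoris boundary map $\delta: \cD(A \cap B) \ra H^1(\cD)$
is then surjective. Every element of $\widehat{H}^1(\cD)$ therefore has the form
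$\sum_{k \ge 0} p^k\delta(s_k)$. The series $\sum_k p^ks_k$ defines a section of
$\sD$ over $A \cap B$. Its boundary in $H^1(\sD)$ is a preimage of the given
element, as one sees by reducing modulo each power of $p$.
\end{proof}

\subsection{$H^1(\frX_1,\sD^{(m)}_\Q)$ and $H^1(\frX_1,\sD^\dagger_\Q)$ are
non-zero for every $p$}

It remains to prove the following statements.

\begin{thm}\label{nonzero}
(a) For every $m \ge 0$ the group $\widehat{H}^1(\frX_1,\cD^{(m)})$ is not
torsion, and $H^1(\frX_1,\sD^{(m)}_\Q) \ne 0$.

\smallskip
(b) $H^1(\frX_1,\sD^\dagger_\Q) \ne 0$.
\end{thm}

\begin{proof}
For each $n \ge 1$ choose $c_n \in M_{24n+2}$ with $p^{8n}c_n \ne 0$, which is
possible by \ref{exponent} (b). Using \ref{sum} in level $m$, put
\[
c^{(m)} = \sum_{n \ge 1} p^nc_n \;\in\; \widehat{H}^1(\frX_1,\cD^{(m)}) \;.
\]
The projections onto the finite $p$-groups $M_d$ extend to the completion, so we
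may speak of the components of its elements. As the completion is a
$\Zp$-module, each of its torsion elements is killed by a power of $p$.

\smallskip
(a) For every $n$ the component of $p^nc^{(m)}$ in $M_{24n+2}$ is
$p^{2n}c_n \ne 0$. So $c^{(m)}$ is not torsion. By \ref{completion} (b),
$H^1(\frX_1,\sD^{(m)}_\Q) = H^1(\frX_1,\sD^{(m)}) \otimes \Q$ is non-zero.

\smallskip
(b) Let $m \ge 2$ and $d = 24n+2$. By \ref{sum}, the image of $p^nc^{(2)}$ in
level $m$ has the component $p^{2n}\big(q^{(2)}_d!/q^{(m)}_d!\big)c_n$ in $M_d$.
This is non-zero, because $p^{8n}c_n \ne 0$ and
\[
v_p\big(q^{(2)}_d!\big) \;\le\; q^{(2)}_d \;\le\; \lfloor d/4 \rfloor
\;=\; 6n \;.
\]
Thus the image of $c^{(2)}$ is not torsion in any level $m \ge 2$, and
$\varinjlim_m \widehat{H}^1(\frX_1,\cD^{(m)}) \otimes \Q \ne 0$. By
\ref{completion} (b) this group is a quotient of
\[
\varinjlim_m H^1(\frX_1,\sD^{(m)}) \otimes \Q = H^1(\frX_1,\sD^\dagger_\Q) \;.
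\qedhere
\]
\end{proof}

\section{Appendix: the structure of $H^1(\frX_1,\cD^{(m)})$}

\subsection{The elementary divisors of $M_d$}

The problem of finding the exact structure of these groups is raised in
\cite[sec. 2.3]{PSS3}. The presentation of $M_d$ as a cokernel which is used
there becomes diagonal in a suitable basis.

\begin{prop}\label{divisors}
For all $d \ge 0$ one has
\[
M_d \simeq \bigoplus_{d<i<pd} \Z/p^{\min(i-d,\; d-\lfloor i/p \rfloor)} \;.
\]
\end{prop}

\begin{proof}
Let ${\rm pr}: \bbX_1 \ra \bbP^1_\Zp$ be the blow-up, $\cI$ the ideal of its
center, and $E$ the exceptional divisor. By \ref{coordinates}, $\cT$ is the
completion of $({\rm pr}^*\cT_{\bbP^1})(-E)$. The center is regularly embedded,
so ${\rm pr}_*\cO(-dE) = \cI^d$ and the higher direct images vanish
\cite[exp. VII, 3.5]{SGA6}. Hence
$M_d = H^1(\bbP^1_\Zp,\cI^d\cT_{\bbP^1}^{\otimes d})$. With $y = 1/x$, this is
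the cokernel of
\[
\Zp[x]_{\deg \le 2d} \lra \Zp[x]/(p,x^p-x)^d \oplus \Zp[y]/(p,y)^d \;, \qquad
x^i \mapsto \big(x^i,(-1)^dy^{2d-i}\big) \;.
\]
The second component is surjective, and its kernel $K$ has the basis
$p^{\max(i-d,0)}x^i$, $0 \le i \le 2d$. So
$M_d = \Zp[x]/\big(K+(p,x^p-x)^d\big)$.

The exponents $\max(i-d,0)$ are non-decreasing, so in the basis of $K$ we may
replace $x^i$ by any monic polynomial $f_i$ of degree $i$. Take
$f_{kp+r} = x^r(x^p-x)^k$ for $0 \le r<p$. Then $(p,x^p-x)^d$ has the basis
$p^{\max(d-\lfloor i/p \rfloor,0)}f_i$, $i \ge 0$, and the formula follows. (For
$i>2d$ the minimum is attained by its second entry.)
\end{proof}

\begin{rem}
For example, $p=7$ gives
$M_3 \simeq (\Z/7)^8 \oplus (\Z/7^2)^8 \oplus \Z/7^3$. This is the difference
between the rows $d=3$ and $d=2$ of the machine-computed table in
\cite[sec. 4]{PSS3}.

For $p=2$ the exponent of $M_d$ is $2^{\lfloor (d+1)/3 \rfloor}$, whereas
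$v_2(d!/q^{(1)}_d!) = \lfloor d/2 \rfloor$. By \ref{sum} the map
$H^1(\frX_1,\cD^{(0)}) \ra H^1(\frX_1,\cD^{(1)})$ is then zero. This is why the
proof of \ref{nonzero} (b) does not start from level zero.
\end{rem}

\end{document}
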